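# Toeplitz operators with measure symbols between Hardy spaces: the exponents $p\le 1$ and $q\le 1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pau and Perälä characterized the positive measures $\mu$ on the unit ball of $\mathbb C^n$ for which $Q_\mu:H^p\to H^q$ is bounded, when $1<p,q<\infty$. We solve the problem for all $0<p,q<\infty$ in the disc. In the ball we solve it for all $p\le q$, and for all $p$ when $q>2n/(2n+1)$. For $q\le1$ the Carleson condition must be supplemented by cancellation conditions, and a logarithmic condition appears at the critical exponents $q=2n/(2n+k)$.

## 1. Results

Let $\mathbb B$ be the unit ball of $\mathbb C^n$, $\mathbb S$ its boundary, and $v,\sigma$ the normalized volume and surface measures. Put
$$\delta_z=1-|z|^2,\qquad \rho(z,w)=|1-\langle z,w\rangle|,\qquad B_t(\zeta)=\{w\in\overline{\mathbb B}:\rho(w,\zeta)<t\}.$$
For a finite positive Borel measure $\mu$ on $\mathbb B$ let
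$$Q_\mu f(z)=\int K(z,w)f(w)\,d\mu(w),\qquad K(z,w)=(1-\langle z,w\rangle)^{-n}.$$
We call $Q_\mu:H^p\to H^q$ *bounded* if $\|Q_\mu f\|_q\le C\|f\|_p$ for all holomorphic polynomials $f$. The inequality then holds on the ball algebra.

Let $\mathcal M\mu(\zeta)=\sup_{t>0}t^{-n}\mu(B_t(\zeta))$ for $\zeta\in\mathbb S$, and
$$[\mu]_{p,q}=\begin{cases}\sup_{\zeta,t}\,t^{-n(1+1/p-1/q)}\mu(B_t(\zeta)),&p\le q,\\ \|\mathcal M\mu\|_{L^r(\sigma)},\quad 1/r=1/q-1/p,&q<p.\end{cases}$$

### Previous results

Pau and Perälä [PP] proved that, for $1<p,q<\infty$, $Q_\mu:H^p\to H^q$ is bounded if and only if $[\mu]_{p,q}<\infty$. In place of $\mathcal M\mu$ they use a conical integral $\widetilde\mu$, whose $L^r$ norm is equivalent when $r>1$. To my knowledge this is still the best boundedness theorem for $Q_\mu$ between Hardy spaces.

Small exponents have been treated for related operators. For classical Toeplitz operators with boundary symbols, see Janson–Peetre–Semmes [JPS] and Tolokonnikov [T] on the circle, and Li [Li] on the sphere with $p=q\le1$. For measure symbols on Bergman spaces of the disc, Duan–Guo–Wang–Wang [DGWW] and Wang–Wang [WW] obtained $T(1)$-type criteria when $p\le q=1$.

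### New results

Let $X_p$ be the space of holomorphic $g$ with $|\langle f,g\rangle_{H^2}|\le C\|f\|_p$ for all polynomials $f$. It is $H^{p'}$ for $p>1$, BMOA for $p=1$, and the Lipschitz–Zygmund space of order $n/p-n$ for $p<1$.

Define
$$q_k=\frac{2n}{2n+k}\quad(k\ge0),\qquad J=\lfloor 2n(1/q-1)\rfloor\quad(q\le1),$$
so that $q_{J+1}<q\le q_J$. Fix any integer $N>n(1+1/p+1/q)$ and put $M=3N$. With $R$ the radial derivative, set
$$\ell_u(w)=\Big(\frac{\delta_u}{1-\langle w,u\rangle}\Big)^{M},\qquad Dg(z)=\delta_z^{M-n}\prod_{j=n}^{M-1}\Big(1+\frac Rj\Big)g(z).$$
For $u\ne0$ and $\eta=u/|u|$, define the *moments of weight $k$* by
$$\beta_k(u)=\sup\Big\{\Big|\int \ell_u(w)\,\overline{\langle w-u,\eta\rangle^{j}\langle w,\xi\rangle^{l}}\,d\mu(w)\Big|:\ 2j+l=k,\ \xi\perp\eta,\ |\xi|\le1\Big\}.$$
The logarithmic condition is
$$\beta_J(u)\le C\,\delta_u^{n/p}\log^{-1/q}(e/\delta_u)\qquad(0<|u|<1).\tag{L}$$
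Write $b=Q_\mu1$. Then $\beta_0(u)=\delta_u^n|Db(u)|$.

**Theorem 1.** Let $0<p,q<\infty$. In each case below, $Q_\mu:H^p\to H^q$ is bounded if and only if the stated conditions hold.

**(a)** $q>1$: $[\mu]_{p,q}<\infty$.

**(b)** $q=1$: $[\mu]_{p,1}<\infty$, and

- if $p<1$, condition (L);
- if $p=1$, $\displaystyle\int_{B_t(\zeta)}|Db|^2\,\frac{dv}{\delta}\le \frac{Ct^n}{\log^{2}(e/t)}$ for $\zeta\in\mathbb S$, $0<t\le1$;
- if $p>1$, $b\cdot\mathrm{BMOA}\subset H^{p'}$.

**(c)** $q<1$, with $J=0$ or $p\le q_J$ (this includes all $p\le q$): $[\mu]_{p,q}<\infty$; $Q_\mu z^\alpha\in X_p$ for $|\alpha|\le J$; and, if $q=q_J$, condition (L). When $n=1$, only $|\alpha|\le J/2$ is needed.

**(d)** $q\le q_1$ and $p>2n$: $b\in H^{p'}$.

**Theorem 2.** Let $n=1$. Then $Q_\mu:H^p\to H^q$ is bounded if and only if:

**(a)** for $q=1<p$: $\mathcal M\mu\,\log(e+\mathcal M\mu)\in L^{p'}$;

**(b)** for $q<1<p$: $\mathcal M\mu\in L^{p'}$;

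**(c)** for $q<p\le1$: $Q_\mu z^j\in X_p$ for $0\le j\le 1/p-1$.

Together these theorems cover all $0<p,q<\infty$ in the disc. Theorem 1(a) is an easy extension of [PP]; the substance is $q\le1$.

For $n\ge2$ I do not settle the region $q\le q_1$, $q_J<p\le2n$, and I leave the last condition of Theorem 1(b) in multiplier form. If the defining integral is required to converge absolutely on all of $H^p$, no exponents remain open.

**Corollary 3.** For all $n\ge1$ and $0<p,q<\infty$, the following are equivalent.

1. The integral $Q_\mu f$ converges absolutely for every $f\in H^p$ and defines a bounded map into $H^q$.
2. Either $q\ge1$ and the conditions of Theorem 1(a) or (b) hold, or $q<1$ and $[\mu]_{p,1}<\infty$.

The proof subtracts two paraproducts, as in the David–Journé $T(1)$ theorem, and estimates the remainder by the almost-diagonal method of Frazier and Jawerth. A non-isotropic Taylor expansion isolates the moments $\beta_k$.

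## 2. Preliminaries

The function $\rho^{1/2}$ satisfies the triangle inequality on $\overline{\mathbb B}$, and $2\rho(z,w)\ge\max(\delta_z,\delta_w)$. Also $|\ell_u|\le2^M$, $\|\ell_u\|_p\lesssim\delta_u^{n/p}$, and
$$D[K(\cdot,w)](z)=\delta_z^{-n}\overline{\ell_z(w)}.$$
Cauchy's estimates give
$$|Dg(z)|\lesssim\sup_{|\omega-1|\le\delta_z/4}|g(\omega z)|\lesssim\delta_z^{-n/q}\|g\|_q.\tag{1}$$

Let $d\lambda=\delta^{-n-1}dv$ and $\Gamma_\gamma(\zeta)=\{z:\rho(z,\zeta)<\gamma\delta_z\}$ for $\gamma\ge2$. Put
$$\mathcal A_\gamma F(\zeta)=\Big(\int_{\Gamma_\gamma(\zeta)}|F|^2d\lambda\Big)^{1/2},\qquad F^*_\gamma(\zeta)=\sup_{\Gamma_\gamma(\zeta)}|F|.$$
We omit $\gamma$ when it equals $2$; otherwise it is a sufficiently large constant. The tent space $T^s$ has quasi-norm $\|\mathcal AF\|_{L^s}$, and changing the aperture gives an equivalent quasi-norm. We write $F\in T^\infty$ if $|F|^2\delta^nd\lambda$ is a Carleson measure. The layers $L_j=\{2^{-j-1}<\delta\le2^{-j}\}$ satisfy $\lambda(L_j\cap\Gamma_\gamma(\zeta))\lesssim1$.

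We use the following standard facts.

**(F1)** For holomorphic $f$, $0<s<\infty$, $a\ge-1$ and $t>0$,
$$\|f\|_s\asymp\|f_\gamma^*\|_{L^s}\asymp\|\delta^tR^{a,t}f\|_{T^s},$$
where $R^{a,t}$ is the fractional derivative of [Z]; see [PP, §4]. In particular $\|f\|_s\asymp\|Df\|_{T^s}$.

**(F2)** Under the pairing $\int F\overline G\delta^nd\lambda$, $(T^s)^*=T^{s'}$ for $1\le s<\infty$. For $s\le1$, each $F\in T^s$ is a sum $\sum c_iG_i$ with $\sum|c_i|^s\lesssim\|F\|^s_{T^s}$, where each *atom* $G_i$ is supported in some $B_t(\zeta)$, $t\le2$, and has $T^2$ norm at most $t^{n/2-n/s}$ [CMS, Ru].

**(F3)** Carleson's inequality $\int|f|\,d\mu\lesssim\int f^*\,\mathcal M\mu\,d\sigma$ holds. For $s\ge1$, the bound $\mu(B_t(\zeta))\lesssim t^{ns}$ gives $H^p\subset L^{ps}(\mu)$. Moreover $H^p\subset L^1(\mu)$ if and only if $[\mu]_{p,1}<\infty$. These embedding theorems are due to Carleson, Hörmander, Duren and Luecking; see [PP].

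**(F4)** The Cauchy integral of a finite complex measure $\nu$ on $\overline{\mathbb B}$ has $H^q$ quasi-norm $\lesssim\|\nu\|$ for $q<1$. See [R, §6.2], after sweeping $\nu$ to $\mathbb S$ with the Poisson kernel.

**(F5)** For $s<1$, $\|\sum g_i\|^s_{L^{s,\infty}}\lesssim\sum\|g_i\|_{L^{s,\infty}}^s$ [STW].

We also use the basic theory of BMOA [Z, Ch. 5], the Khinchine–Kahane inequalities, and the Fefferman–Stein theorem that the Hardy–Littlewood operator $\mathsf M$ of $\mathbb S$ is bounded on $L^s(\ell^a)$ for $1<s,a<\infty$.

**Lemma 4.** If $0<p<s<\infty$ and $a=n/p-n/s$, then
$$\|\delta^aF\|_{T^s}\lesssim\|F\|_{T^p},\qquad \|\delta^af\|_{T^s}\lesssim\|f\|_p\quad(f\in H^p).$$
If $p<1$, then $\int|F|\delta^{n/p}d\lambda\lesssim\|F\|_{T^p}$.

*Proof.* We use Hedberg's argument. Let $\Phi=\sup_j\mathcal A_\gamma(F1_{L_j})$. Then $\mathcal A(F1_{L_j})(\zeta)\le\Phi(\xi)$ whenever $\rho(\xi,\zeta)<2^{-j}$. Hence
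$$\sum_j2^{-ja}\mathcal A(F1_{L_j})\lesssim\sum_j2^{-ja}\min(\Phi,2^{jn/p}\|\Phi\|_p)\lesssim\Phi^{p/s}\|\Phi\|_p^{1-p/s}.$$
The right side has $L^s$ quasi-norm $\|\Phi\|_p$, and $\Phi\lesssim\min(\mathcal A_\gamma F,F^*_\gamma)$. This proves the first two claims. For the last, take $s=1$ and use Fubini's theorem and Cauchy–Schwarz on each $L_j\cap\Gamma(\zeta)$. ∎

**Lemma 5.** If $g\in X_p$, then, with constants depending on $g$,
$$\|fDg\|_{T^1}\lesssim\|f\|_p,\qquad \int|F||Dg|\delta^nd\lambda\lesssim\|F\|_{T^p}.$$

*Proof.* For $p>1$ use (F1), (F2) and Hölder's inequality. For $p<1$ use Lemma 4 and $|Dg(u)|=\delta_u^{-n}|\langle g,\ell_u\rangle|\lesssim\delta_u^{n/p-n}$.

For $p=1$ we have $Dg\in T^\infty$, which gives the second estimate. The first follows from $\mathcal A(fDg)\le(f^*)^{1/2}\mathcal A(|f|^{1/2}Dg)$, Cauchy–Schwarz and Carleson's theorem. ∎

Define the positive operators
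$$U_aF(z)=\int_{\delta_u\le\delta_z}\Big(\frac{\delta_u}{\delta_z}\Big)^a\Big(\frac{\delta_z}{\rho(z,u)}\Big)^N|F(u)|\,d\lambda(u),$$
$$VF(z)=\int_{\delta_u>\delta_z}\Big(\frac{\delta_z}{\delta_u}\Big)^{1/2}\Big(\frac{\delta_u}{\rho(z,u)}\Big)^N|F(u)|\,d\lambda(u).$$

**Lemma 6.** Let $0<s<\infty$ and $N>n\max(1,1/s)$.

(i) $V$ is bounded on $T^s$. So is $U_a$ if $a>n\max(1,1/s)$.

(ii) If $s<1$, then $U_{n/s}:T^s\to T^{q}$ is bounded for $q<s$, and
$$\|U_{n/s}(F\log^{-1/s}(e/\delta))\|_{T^s}\lesssim\|F\|_{T^s}.$$

*Proof.* (i) Choose $\theta<\min(1,s)$ with $n/\theta<N$, and also $n/\theta<a$ in the case of $U_a$. Put $A_i=\mathcal A_\gamma(F1_{L_i})$ and $H_i=(\mathsf MA_i^\theta)^{1/\theta}$.

A maximal $2^{-i}$-separated subset of $(\mathbb S,\rho)$ gives a partition of $L_i$ into cells $C$, together with disjoint caps $E_C$ of radius $2^{-i-2}$, such that $C\subset\Gamma_\gamma(\xi)$ for $\xi\in E_C$. Thus $\int_C|F|d\lambda\lesssim\inf_{E_C}A_i$. Since $\ell^\theta\subset\ell^1$,
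$$\int_{L_i\cap B_t(\zeta)}|F|\,d\lambda\lesssim(2^it)^{n/\theta}H_i(\zeta)\qquad(t\ge2^{-i}).$$
For $z\in\Gamma(\zeta)\cap L_j$ and $u\in L_i$ we have $\rho(z,u)\gtrsim\rho(\zeta,u)+2^{-\min(i,j)}$. Summing over dyadic annuli gives
$$U_aF(z)\lesssim\sum_{i\ge j}2^{-(i-j)(a-n/\theta)}H_i(\zeta),\qquad VF(z)\lesssim\sum_{i\le j}2^{-(j-i)/2}H_i(\zeta).$$
So both area functions are $\lesssim(\sum_iH_i^2)^{1/2}$. The Fefferman–Stein theorem in $L^{s/\theta}(\ell^{2/\theta})$ completes the proof.

(ii) Let $a=n/s$ and let $G$ be an atom supported in $B_t(\zeta_0)$. Cauchy–Schwarz gives $\int|G|\delta^ad\lambda\lesssim1$. By (i) on $T^2$ and Hölder's inequality, the integral of $(\mathcal AU_aG)^s$ over $\{\rho(\zeta,\zeta_0)<4t\}$ is $O(1)$.

If $d=\rho(\zeta,\zeta_0)\ge4t$ and $z\in\Gamma(\zeta)$, then $\rho(z,u)\gtrsim d+\delta_z$ on the support of $G$. Therefore
$$U_aG(z)\lesssim\delta_z^{N-a}(d+\delta_z)^{-N},\qquad \mathcal AU_aG(\zeta)\lesssim d^{-n/s}.$$
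It follows that $\|\mathcal AU_aG\|_{L^{s,\infty}}\lesssim1$ and $\|U_aG\|_{T^s}^s\lesssim\log(e+1/t)$.

The first claim now follows from (F2), (F5) and $L^{s,\infty}(\sigma)\subset L^q(\sigma)$. The second follows from (F2), since $\log(e/\delta)\gtrsim\log(e+1/t)$ on $B_t(\zeta_0)$. ∎

Call $F$ *tame* if $F=O(\delta^{n+1})$. Then $SF=\int F(u)\ell_u\,d\lambda(u)$ lies in the ball algebra. Direct differentiation gives
$$|D\ell_u(z)|\lesssim\delta_z^{M-n}\delta_u^M\rho(z,u)^{n-2M}.$$
Hence $|DSF|\lesssim U_MF+VF$, and
$$\|SF\|_p\lesssim\|F\|_{T^p}.\tag{2}$$
Conversely, let $f$ be a polynomial and take $F=c\,\delta^{M-n}R^{M-n-1,M-n}f$ with the appropriate constant $c$. The weighted Bergman reproducing formula and (F1) give
$$f=SF,\qquad F\text{ tame},\qquad \|F\|_{T^p}\lesssim\|f\|_p.\tag{3}$$

## 3. The decomposition

In this section $q\le1$, and $\nu$ is a finite *complex* measure on $\overline{\mathbb B}$. The objects $Q_\nu$, $b=Q_\nu1$ and $\beta_k$ are defined as before, with $\nu$ in place of $\mu$. Put
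$$m(u)=\delta_u^{-n}\int\Big(\frac{\delta_u}{\rho(u,w)}\Big)^Nd|\nu|(w).$$
Splitting into dyadic annuli gives $m^*\lesssim\mathcal M|\nu|$. If $p\le q$, it also gives $m\lesssim[|\nu|]_{p,q}\,\delta^{n/p-n/q}$. By Hölder's inequality or Lemma 4,
$$\|mF\|_{T^q}\lesssim[|\nu|]_{p,q}\|F\|_{T^p}.\tag{4}$$

Fix $u\ne0$ and $\eta=u/|u|$. Write points as $w=w_1\eta+w'$ with $w'\perp\eta$. Let $\ell^{\,k}_{z,u}(w)$ be the coefficient of $\tau^k$ in
$$\varphi(\tau)=\ell_z\big(u+\tau^2(w_1-|u|)\eta+\tau w'\big).$$
Explicitly,
$$\ell^{\,k}_{z,u}(w)=\sum_{2j+l=k}\frac{(M)_{j+l}}{j!\,l!}\,\frac{\delta_z^M\,\bar z_1^{\,j}\,(w_1-|u|)^j\langle w,z'\rangle^l}{(1-\langle u,z\rangle)^{M+j+l}}.\tag{5}$$

**Lemma 7.** Let $\delta_u\le\delta_z$, $d=\rho(z,u)$, $0\le i\le J$ and $h=(i+1)/2$. Then for $w\in\overline{\mathbb B}$,
$$\Big|\ell_z(w)-\sum_{k\le i}\ell^{\,k}_{z,u}(w)\Big|\lesssim\Big(\frac{\delta_u}{\delta_z}\Big)^{h}\Big(\frac{\delta_z}{d}\Big)^N\Big(\frac{\rho(w,u)}{\delta_u}\Big)^{2N}.$$

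*Proof.* Put $a=\rho(w,u)$. Then $|w_1-|u||\le a$, $|w'|^2\le2a$ and $|z'|^2\le2d$. For $|\tau|\le\tau_0:=\frac15\sqrt{d/a}$,
$$|\tau^2(w_1-|u|)\bar z_1+\tau\langle w',z'\rangle|\le d/2,$$
so $|\varphi(\tau)|\lesssim(\delta_z/d)^M$.

If $\tau_0\ge2$, Cauchy's estimates bound the remainder at $\tau=1$ by $C(\delta_z/d)^M(a/d)^h$. If $\tau_0<2$, then $a/d\gtrsim1$, and each of $\ell_z(w)$ and $\ell^{\,k}_{z,u}(w)$, $k\le i$, is $O((a/d)^{N+h})$. Both bounds imply the claim, because $a\ge\delta_u/2$, $d\ge\delta_z/2$ and $h\le N$. ∎

Define
$$\kappa(z,u)=DQ_\nu\ell_u(z)=\delta_z^{-n}\int\ell_u\overline{\ell_z}\,d\nu,\qquad \pi_k(z,u)=\delta_z^{-n}\int\ell_u\overline{\ell^{\,k}_{z,u}}\,d\nu.$$
Note that $n/q_k=n+k/2$. For $\delta_u\le\delta_z$, formula (5) and Lemma 7 give
$$|\pi_k(z,u)|\lesssim\delta_z^{-n/q_k}(\delta_z/d)^N\beta_k(u),\tag{6}$$
$$\Big|\kappa(z,u)-\sum_{k\le J}\pi_k(z,u)\Big|\lesssim m(u)(\delta_u/\delta_z)^{n/q_{J+1}}(\delta_z/d)^N.\tag{7}$$
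For tame $F$ put
$$\Pi F(z)=\int K(z,u)F(u)\Big(\int\ell_u\,d\nu\Big)d\lambda(u).$$

**Proposition 8.** Suppose $[|\nu|]_{p,q}<\infty$ and $b\in X_p$. Then for tame $F$, with a constant depending on $\nu$,
$$\|Q_\nu SF-\Pi F\|_q\lesssim\|F\|_{T^p}+\sum_{k=1}^J\big\|U_{n/q_k}(\delta^{-n/q_k}\beta_kF)\big\|_{T^q}.$$

*Proof.* Let $f=SF$. By Fubini's theorem,
$$D(Q_\nu f-\Pi F)(z)-f(z)Db(z)=\int E(z,u)F(u)\,d\lambda(u),$$
where $E(z,u)=\kappa(z,u)-\pi_0(z,u)-\ell_u(z)Db(z)$. Let $d=\rho(z,u)$.

*Case $\delta_u\le\delta_z$.* We have $\rho(w,u)\lesssim\rho(w,z)\,d/\delta_z$, so $|\ell_z(w)|\lesssim(d/\rho(w,u))^N$. Thus
$$|\ell_u(z)|\int|\ell_z|\,d|\nu|\lesssim(\delta_u/d)^{2N}\delta_u^n\,m(u).\tag{8}$$
Since $Db(z)=\delta_z^{-n}\int\overline{\ell_z}\,d\nu$, the term $\ell_u(z)Db(z)$ is bounded by a multiple of the right side of (7). Hence so is $E-\sum_{k=1}^J\pi_k$.

*Case $\delta_u>\delta_z$.* Interchange $z$ and $u$ in Lemma 7, with $i=0$, and in (8). This gives
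$$|\kappa(z,u)-\ell_u(z)Db(z)|+|\pi_0(z,u)|\lesssim m(z)(\delta_z/\delta_u)^{1/2}(\delta_u/d)^N.$$

Combining the two cases with (6),
$$|D(Q_\nu f-\Pi F)|\lesssim|fDb|+m\,VF+U_{n/q_{J+1}}(mF)+\sum_{k=1}^JU_{n/q_k}(\delta^{-n/q_k}\beta_kF).$$
Take $T^q$ quasi-norms. The first term is controlled by Lemma 5 and (2), since $q\le1$. The next two are controlled by (4) and Lemma 6(i), since $q_{J+1}<q$. Now apply (F1). ∎

## 4. Necessary conditions

We return to a positive measure $\mu$. If $Q_\mu z^\alpha\in X_p$ for $|\alpha|\le k$, then testing against $\ell_u$ gives
$$\beta_k(u)\lesssim\delta_u^{n/p}.\tag{9}$$
Indeed, the polynomials defining $\beta_k$ have degree at most $k$ and uniformly bounded coefficients. When $n=1$ we have $\xi=0$, so their degree is at most $k/2$.

**Proposition 9.** Let $0<p,q<\infty$ and let $Q_\mu:H^p\to H^q$ be bounded. Then:

(i) $Q_\mu z^\alpha\in X_p$ for every $\alpha$;

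(ii) $[\mu]_{p,q}<\infty$;

(iii) if $p\le q=q_J\le1$, then (L) holds.

*Proof.* Normalize the operator norm to be at most $1$.

(i) The number $\langle f,Q_\mu z^\alpha\rangle=\int f\,\bar w^\alpha d\mu$ is a fixed multiple of a Taylor coefficient of $Q_\mu f$. It is therefore $O(\|f\|_p)$.

(ii) Given $\zeta\in\mathbb S$ and $0<t\le2$, let $I=B_t(\zeta)\cap\mathbb S$ and $u=u_I=(1-t/4)\zeta$. Since $|\ell_u|\gtrsim1$ on $B_t(\zeta)$,
$$t^{-n}\mu(B_t(\zeta))\lesssim\delta_u^{-n}\int|\ell_u|^2d\mu=DQ_\mu\ell_u(u).\tag{10}$$
By (1) this is $O(t^{n/p-n/q})$, which settles $p\le q$.

For $q<p$ we use Luecking's randomization method. By the sub-mean value inequality on a Bergman ball about $u$, the right side of (10) is $\lesssim\mathcal A_\gamma(DQ_\mu\ell_u)$ throughout $I$.

For each integer $k$ with $|k|\le k_0$, Vitali's lemma provides a finite family $\mathcal I_k$ of disjoint caps $I=B_t(\zeta)\cap\mathbb S$ with $\mu(B_t(\zeta))>2^kt^n$, whose union $E_k$ satisfies $\sigma(E_k)\gtrsim\sigma\{\mathcal M\mu>2^k\}$. With independent random signs $\varepsilon_{k,I}$, put
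$$f=\sum_k\sum_{I\in\mathcal I_k}\varepsilon_{k,I}\,2^{kr/p}\ell_{u_I},\qquad \Phi=\max_k2^k1_{E_k}.$$
We have $|\ell_{u_I}|\lesssim(\mathsf M1_I)^{M/n}$ on $\mathbb S$. The Khinchine and Fefferman–Stein inequalities give
$$(\mathbb E\|f\|_p^p)^{1/p}\lesssim\Big\|\Big(\sum_k2^{2kr/p}1_{E_k}\Big)^{1/2}\Big\|_p\lesssim\|\Phi\|_r^{r/p}.$$
Kahane's inequality in $L^2(\Gamma_\gamma(\zeta),\lambda)$, (F1) and $1+r/p=r/q$ give
$$(\mathbb E\|Q_\mu f\|_q^q)^{1/q}\gtrsim\|\Phi^{1+r/p}\|_q=\|\Phi\|_r^{r/q}.$$
As $q<p$ and $\Phi$ is bounded, it follows that $\|\Phi\|_r\lesssim1$. Thus
$$\sum_{|k|\le k_0}2^{kr}\sigma\{\mathcal M\mu>2^k\}\lesssim\int\sum_k2^{kr}1_{E_k}\,d\sigma\lesssim\|\Phi\|_r^r\lesssim1.$$
Let $k_0\to\infty$.

(iii) By (9) we may assume $\delta_u<1/16$. Put $G=Q_\mu\ell_u$, so $\|G\|_q\lesssim\delta_u^{n/p}$. For a dyadic $\tau\in[2\delta_u,1/2]$ consider the points
$$z=(1-\tau)\eta+\sqrt\tau\,e^{i\theta}\xi,\qquad \xi\perp\eta,\ |\xi|\le1.$$
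The numbers $\delta_z\in[\tau/2,2\tau]$ and $1-\langle z,u\rangle\asymp\tau$ do not depend on $\theta$. By (5), $\pi_J(z,u)$ is a trigonometric polynomial in $\theta$. When $2j+l=J$, its $l$-th coefficient has modulus comparable to
$$\tau^{-n-J/2}\Big|\int\ell_u\,\overline{(w_1-|u|)^j\langle w,\xi\rangle^l}\,d\mu\Big|.$$
Hence one such point $z_\tau$ satisfies $|\pi_J(z_\tau,u)|\gtrsim\tau^{-n/q}\beta_J(u)$.

By (ii), $m(u)\lesssim\delta_u^{n/p-n/q}$. Apply (7), and use (6) and (9) for the terms with $k<J$:
$$\beta_J(u)\lesssim\tau^{n/q}|DG(z_\tau)|+\delta_u^{n/p}\big(\tau^{1/2}+(\delta_u/\tau)^{1/2}\big).$$
By (1), $|DG(z_\tau)|\lesssim G^*_\gamma$ on $\{\zeta\in\mathbb S:\tau/2\le\rho(\zeta,\eta)<\tau\}$. These sets are disjoint and have measure $\asymp\tau^n$. Raising to the power $q$ and summing over $\tau$ gives
$$\beta_J(u)^q\log(e/\delta_u)\lesssim\|G\|_q^q+\delta_u^{nq/p}\lesssim\delta_u^{nq/p}.\qquad∎$$

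## 5. Proof of Theorem 1

**(a)** Necessity is Proposition 9. For sufficiency, by duality it is enough to show $\int|fg|\,d\mu\lesssim\|f\|_p\|g\|_{q'}$. If $q<p$, use Carleson's and Hölder's inequalities. If $p\le q$, put $s=1+1/p-1/q$, as in [PP]. Then $ps$ and $q's$ are conjugate exponents, and (F3) applies to both factors.

**(c)** Necessity is Proposition 9. For sufficiency let $F$ be tame. Since $\int\ell_u\,d\mu=\delta_u^n\overline{Db(u)}$, Lemma 5 and (F4) give $\|\Pi F\|_q\lesssim\|F\|_{T^p}$.

For $1\le k\le J$ we have $p\le q_k<1$. Put $F_k=\delta^{n/p-n/q_k}F$. By Lemma 4, or trivially if $p=q_k$, we have $\|F_k\|_{T^{q_k}}\lesssim\|F\|_{T^p}$. There are two possibilities.

- If $q<q_k$, then (9) gives $\delta^{-n/q_k}\beta_k|F|\lesssim|F_k|$.
- If $q=q_k$, then $k=J$, and (L) gives $\delta^{-n/q_k}\beta_k|F|\lesssim|F_k|\log^{-1/q}(e/\delta)$.

In both cases Lemma 6(ii) bounds the $k$-th term of Proposition 8 by $C\|F\|_{T^p}$. Hence $\|Q_\mu SF\|_q\lesssim\|F\|_{T^p}$, and (3) finishes the proof.

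**(d)** Necessity is Proposition 9(i). Conversely, choose $\tilde q$ with $1+1/p<1/\tilde q<1+1/(2n)$. For this exponent $J=0$ and $r<1$. By Vitali's lemma $\mathcal M\mu\in L^{1,\infty}\subset L^r$. So (c) gives boundedness into $H^{\tilde q}\subset H^q$.

**(b)** By Proposition 9 we may assume $[\mu]_{p,1}<\infty$. Then $H^p\subset L^1(\mu)$, so $b\in X_p$. Since $J=0$, Proposition 8, (2) and (3) show that $Q_\mu:H^p\to H^1$ is bounded exactly when $\|\Pi F\|_1\lesssim\|F\|_{T^p}$ for tame $F$. By $H^1$–BMOA duality, this means
$$\Big|\int F\,\overline{g\,Db}\,\delta^nd\lambda\Big|\lesssim\|F\|_{T^p}\|g\|_{\rm BMOA}\tag{11}$$
for tame $F$ and polynomials $g$.

*Case $p<1$.* Condition (L) is necessary by Proposition 9. It implies (11) by Lemma 4 and the bound $|g|\lesssim\|g\|_{\rm BMOA}\log(e/\delta)$.

*Case $p=1$.* Let $d\omega=|Db|^2dv/\delta$. By (F2), (11) is equivalent to
$$\int_{B_t(\zeta)}|g|^2d\omega\lesssim t^n\|g\|^2_{\rm BMOA}\qquad(\zeta\in\mathbb S,\ 0<t\le1).$$
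We finish with the familiar argument of Siskakis and Zhao. Put $a=(1-t)\zeta$. The function $g=\log\frac e{1-\langle\cdot,a\rangle}$ is a uniform limit of polynomials and has BMOA norm $O(1)$. Testing on it gives $\omega(B_t(\zeta))\lesssim t^n\log^{-2}(e/t)$.

Conversely, this bound makes $\omega$ a Carleson measure, and so
$$\int_{B_t(\zeta)}|g|^2d\omega\lesssim|g(a)|^2\omega(B_t(\zeta))+\|(g-g(a))\ell_a\|_2^2\lesssim t^n\|g\|^2_{\rm BMOA}.$$
The last step uses the Garsia norm on BMOA.

*Case $p>1$.* Here $b\in H^{p'}$. Apply Proposition 8 to the complex measure $\nu=\mu-\bar b\,\sigma$. The maximal theorem gives $[|\nu|]_{p,1}<\infty$, and $Q_\nu1=b-\overline{b(0)}\in H^{p'}$. Moreover $\int\ell_u\,d\nu=0$ for all $u$, so $\Pi=0$. Thus $Q_\nu:H^p\to H^1$ is bounded.

Consequently $Q_\mu$ is bounded if and only if $Q_{\bar b\sigma}$ is. For a polynomial $f$ and $g\in\mathrm{BMOA}$ we have $\langle Q_{\bar b\sigma}f,g\rangle=\langle f,bg\rangle$. So boundedness is equivalent to $\|bg\|_{p'}\lesssim\|g\|_{\rm BMOA}$. By the closed graph theorem, this is the stated inclusion. ∎

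**Proof of Corollary 3.** Absolute convergence means $H^p\subset L^1(\mu)$. By the closed graph theorem and (F3), this is equivalent to $[\mu]_{p,1}<\infty$. For $q<1$ it implies boundedness by (F4). For $q\ge1$ it follows from boundedness, by Proposition 9(ii) with target $H^1$, so Theorem 1 applies. ∎

## 6. Proof of Theorem 2

Let $n=1$ and $\mu\ne0$. Then
$$2\operatorname{Re}b(z)=\mu(\mathbb B)+\int\frac{1-|z\bar w|^2}{|1-z\bar w|^2}\,d\mu(w)>0.$$
Evaluating at $z=(1-t/4)\zeta$, $0<t\le2$, shows that
$$\mathcal M\mu\lesssim b^*.\tag{12}$$

**(a)** Put $\Psi(x)=(x\log(e+x))^{p'}$. Since $\operatorname{Re}b>0$, the function $\log b$ has bounded imaginary part and lies in BMOA. If $Q_\mu$ is bounded, Theorem 1(b) gives $b\log b\in H^{p'}$, so $\Psi(|b|)\in L^1(\sigma)$. By Marcinkiewicz interpolation, $\mathsf M$ preserves this Orlicz class. Since $b^*\lesssim\mathsf Mb$, (12) gives $\Psi(\mathcal M\mu)\in L^1$.

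Conversely, suppose $\Psi(\mathcal M\mu)\in L^1$ and $\|g\|_{\rm BMOA}\le1$. The John–Nirenberg inequality gives $\|g^*\|_s\lesssim s$ for $s\ge2$. Hence $\int e^{cg^*}d\sigma\lesssim1$ for some $c>0$. The elementary inequality $(xy)^{p'}\lesssim\Psi(x)+e^{cy}$ yields $\|g^*\mathcal M\mu\|_{p'}\lesssim1$. By (F3), $\int|fg|\,d\mu\lesssim\|f\|_p$, and duality gives boundedness into $H^1$.

**(b)** Boundedness gives $b\in H^{p'}$ by Proposition 9(i), and then $\mathcal M\mu\in L^{p'}$ by (12). The converse follows from (F3) and (F4).

**(c)** Necessity is Proposition 9(i). Conversely, $b\in X_p\subset\mathrm{BMOA}$, so (12) gives $\mathcal M\mu\in L^r$ for every finite $r$. Choose $\tilde q\in(q,p)$ so close to $p$ that its index is $J=\lfloor2(1/p-1)\rfloor$. Then $\tilde q<p\le q_J$ and $J/2\le1/p-1$. Theorem 1(c) gives boundedness into $H^{\tilde q}\subset H^q$. ∎

## 7. Examples

**1. The Pau–Perälä condition is insufficient for every $p\le q\le1$.** Let $s=1+1/p-1/q$, and let $\mu$ have mass $2^{-jns}$ at $u_j=(1-2^{-j})e_1$ for $j\ge1$. Then $[\mu]_{p,q}<\infty$. Since $\ell_{u_j}>0$ on the support, $\beta_0(u_j)\gtrsim\delta_{u_j}^{ns}$. This violates (9) when $q<1$ and (L) when $q=1$. By Proposition 9, $Q_\mu$ is unbounded.

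**2. Boundedness does not imply absolute convergence.** Let $p<q<1$ and $d\mu=\delta^{n/p-n/q-1}dv$. Then $[\mu]_{p,q}<\infty$ but $[\mu]_{p,1}=\infty$. The monomials are eigenfunctions of $Q_\mu$, and $\beta_k=O(\delta^M)$. So $Q_\mu:H^p\to H^q$ is bounded by Theorem 1(c). This is Hardy–Littlewood fractional integration.

**3. Condition (L) is not redundant.** Let $n=1$ and $p<1/2$. For $k=2,4,8,\dots$ let $\mu_k$ be the sum of the measures
$$(1+e^{-1}\cos k\theta)\,d\theta\ \text{ on }|w|=e^{-1/k},\qquad(1-\cos k\theta)\,d\theta\ \text{ on }|w|=e^{-2/k}.$$
Put $\mu=\sum_kk^{2-1/p}\mu_k$. Then $[\mu]_{p,1/2}<\infty$, the function $b$ is constant, and
$$Q_\mu z=cz+\sum_kc_kz^{k+1},\qquad c_k=\pi e^{-2}k^{2-1/p}(e^{-2/k}-e^{-4/k})\asymp k^{1-1/p}.$$
This lacunary series lies in $X_p$. Theorem 1(c), applied with exponents just below $1/2$, gives boundedness into $H^q$ for every $q<1/2$.

At $q=1/2=q_2$, all conditions of Theorem 1(c) other than (L) hold. However,
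$$\beta_2(u)=\delta_u\,|D(Q_\mu z)(u)-u\,Db(u)|.$$
Taking the $(k+1)$-st Fourier coefficient on $|u|=1-1/k$ shows that the maximum of $\beta_2$ on this circle is $\gtrsim k^{-1/p}$. So (L) fails, and $Q_\mu:H^p\to H^{1/2}$ is unbounded.
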